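\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,lmodern}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\tW}{\widetilde{W}}
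\newcommand{\tw}{\widetilde{w}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\div{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{\mathcal{D}}
\DeclareMathOperator*{\essinf}{essinf}

\title[The optimal extrapolation range for $p$-elliptic operators]{On the optimal extrapolation range for $p\,$-elliptic divergence form operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $d\geq3$, the semigroup of a divergence form operator with $p$-elliptic coefficients, $p>2$, is known to extrapolate to $\L^q$ up to $q=pd/(d-2)$. For Dirichlet conditions on any open set and mixed conditions with Lipschitz Neumann part, it is shown that this exponent is exceeded even when $p$-ellipticity degenerates to the Cialdea--Maz'ya condition. The gain is at least $\e^{-C\Lambda/\lambda}$, where $\Lambda/\Lambda$ is replaced by no other quantity than the ellipticity ratio $\Lambda/\lambda$, and there are $p$-elliptic matrices for which it is at most $\e^{-c\Lambda/\lambda}$. In particular, $pd/(d-2)$ is optimal over the class of $p$-elliptic matrices, which answers a question of Egert. Under a Sobolev embedding alone there need be no gain.
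\end{abstract}

\maketitle

\section{Introduction and main results}

Let $O\subseteq\R^d$, $d\geq3$, be open and let $A:O\to\IC^{d\times d}$ be measurable with
\begin{align}\label{eq:ell}
 |A(x)\xi|\leq\Lambda|\xi|,\qquad \Re(A(x)\xi\cdot\cl\xi)\geq\lambda|\xi|^2\qquad(\xi\in\IC^d,\ \text{a.e. }x\in O)
\end{align}
for some $0<\lambda\leq\Lambda$. The dot is the bilinear product on $\IC^d$. We realize $L=-\div(A\nabla\,\cdot)$ in $\L^2(O)$ through the form $\mathfrak a(u,v)=\int_OA\nabla u\cdot\cl{\nabla v}$ on a closed space $\W^{1,2}_0(O)\subseteq V\subseteq\W^{1,2}(O)$. The semigroup $T(t)=\e^{-tL}$ is holomorphic and contractive in the sector of half-angle $\pi/2-\omega$, where $\omega\coloneqq\sup_{u}|\arg\mathfrak a(u,u)|$. We study the range of exponents $q$ for which $T$ extrapolates to $\L^q(O)$.

If nothing but \eqref{eq:ell} is known, then the best possible range on $\R^d$ is $|1/2-1/q|\leq1/d$, see \cite{Auscher,HMM}. More can be said in terms of the number
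\begin{align}\label{eq:Delta}
 \Delta_p(A)\coloneqq\essinf_{x\in O}\min_{|\xi|=1}\Big(\Re(A(x)\xi\cdot\cl\xi)-|1-2/p|\,|A(x)\xi\cdot\xi|\Big),
\end{align}
written here as in the appendix of \cite{Egert}. The condition $\Delta_p(A)\geq0$ goes back to Cialdea and Maz'ya \cite{CM}. Its strict version $\Delta_p(A)>0$ is the \emph{$p$-ellipticity} of Carbonaro--Dragi\v{c}evi\'c \cite{CD} and Dindo\v{s}--Pipher \cite{DP}. Both conditions are invariant under H\"older conjugation of $p$, and we take $p\in(2,\infty)$ throughout.

Egert \cite[Thm.~1]{Egert} proved that if $A$ is $p$-elliptic and $V$ embeds into $\L^{2d/(d-2)}(O)$, then $T$ extrapolates to a holomorphic semigroup on $\L^q(O)$ for
\begin{align}\label{eq:old}
 \Big|\frac12-\frac1q\Big|\leq\rho_p\coloneqq\frac1d+\Big(1-\frac2d\Big)\Big(\frac12-\frac1p\Big)=\frac12-\frac{d-2}{pd}.
\end{align}
The same range was found independently by ter Elst, Haller-Dintelmann, Rehberg and Tolksdorf \cite{EHRT}, and for symmetric $\Im A$ it appears in \cite{ELSV}. When $\Delta_p(A)=0$, these results give \eqref{eq:old} with strict inequality. Whether \eqref{eq:old} is optimal among $p$-elliptic matrices was left open in \cite{Egert}. The later bounds of B\"ohnlein and Egert \cite{BE} depend on the distance of $A$ to multiples of the identity. They do not use $p$-ellipticity and shrink to the generic range as the ellipticity ratio grows.

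\subsection{Main results}

For closed $D\subseteq\partial O$, let $\W^{1,2}_D(O)$ be the closure of $\mathrm C_0^\infty(\R^d\setminus D)|_O$ in $\W^{1,2}(O)$. We consider the two model geometries of \cite{Egert}.
\begin{enumerate}
\item[(D)] The open set $O$ is arbitrary and $V=\W^{1,2}_0(O)$. This includes $O=\R^d$.
\item[(M)] The set $O$ is bounded, $V=\W^{1,2}_D(O)$, and each $x\in\cl{\partial O\setminus D}$ has an open neighborhood $U_x$ with a bi-Lipschitz map $\Phi_x$ onto $(-1,1)^d$ such that $\Phi_x(x)=0$ and $\Phi_x(U_x\cap O)=(-1,1)^{d-1}\times(0,1)$.
\end{enumerate}
Our first result weakens the hypothesis on $A$ and enlarges the range at the same time.

\begin{theorem}\label{thm:1}
Assume \textup{(D)} or \textup{(M)}. If $\Delta_p(A)\geq0$, then $T$ extrapolates to a bounded holomorphic $C_0$-semigroup of angle $\pi/2-\omega$ on $\L^q(O)$ whenever
\begin{align*}
 |1/2-1/q|\leq\rho_p+\e^{-C\Lambda/\lambda}.
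\end{align*}
The constant $C$ depends only on $d$, $p$ and, in case \textup{(M)}, the bi-Lipschitz constants of the charts.
\end{theorem}

Apart from the value of $C$, this cannot be improved, not even for $p$-elliptic matrices.

\begin{theorem}\label{thm:2}
There are $c,K_0>0$, depending only on $d$ and $p$, with the following property. If $K\geq K_0$ and $q\in(1,\infty)$ satisfy
\begin{align*}
 |1/2-1/q|\geq\rho_p+\e^{-cK},
\end{align*}
then there is a $p$-elliptic matrix on $O=\R^d$ with $\Lambda/\lambda\leq K$ and symmetric imaginary part for which no $T(t)$, $t>0$, is bounded in $\L^q$ norm.
\end{theorem}

Nor can the geometric assumption in Theorem~\ref{thm:1} be replaced by a Sobolev inequality.

\begin{theorem}\label{thm:3}
Let $O=\{x\in\R^d:x_1^2+x_2^2>|x|^2/4\}$ and $V=\W^{1,2}(O)$. Then $\|v\|_{2d/(d-2)}\leq C\|\nabla v\|_2$ for all $v\in V$. Yet, if $|1/2-1/q|=\rho_p$, there is a smooth matrix function on $O$ with \eqref{eq:ell} and $\Delta_p(A)\geq0$ for which no $T(t)$, $t>0$, is bounded in $\L^q$ norm.
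\end{theorem}

Theorem~\ref{thm:1} is proved in Sections~\ref{Sec:local}--\ref{Sec:extra}. The task is to exclude solutions of $Lu=0$ with a singularity of size $|x|^{-(d-2)/p}$. Such a solution dissipates almost no $\L^p$-energy in some long spherical shell. We show that it then vanishes only on a set of small capacity. Since shells are simply connected, it has a single-valued phase $\phi$ off a small set. Test functions containing $\cos(\tau\phi)$ now produce an approximate conservation law of homogeneity less than $p$, and this is incompatible with the size of the singularity. In the cone of Theorem~\ref{thm:3} the phase can wind and the singularity does occur. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Section~\ref{Sec:ex}, which can be read independently.

Several ingredients are borrowed. The estimates below the exponent $p$ are those of \cite{DP,Egert}, and the passage from $\L^2\to\L^q$ bounds to holomorphic semigroups is taken from \cite{Egert}. We also use Moser's logarithmic test functions \cite{Moser}, Campanato's comparison argument and Maz'ya's truncation method. Extracting a phase from the field $\Im(\cl U\nabla U)$ is a standard device for circle-valued maps \cite{BM}. The examples are obtained by prescribing a homogeneous solution and solving for the coefficients, as in the work of Frehse \cite{Frehse} and Mooney \cite{Mooney}, and they are applied to the semigroup in the spirit of \cite{HMM}. An exponentially small gain was recently exhibited by Guerra \cite{Guerra} for a different quantity, the H\"older exponent of solutions to real equations.

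\subsection{Consequences}

Letting $K\to\infty$ in Theorem~\ref{thm:2} settles the question from \cite{Egert}.

\begin{corollary}
Let $O=\R^d$ and $q\in(1,\infty)$. Then $T$ extrapolates to $\L^q$ for every $p$-elliptic $A$ if and only if \eqref{eq:old} holds. The same is true for the class of all $A$ with \eqref{eq:ell} and $\Delta_p(A)\geq0$.
\end{corollary}

If $A$ is not real, then $p_0\coloneqq\sup\{p:\Delta_p(A)>0\}$ lies in $(2,\infty)$ and $\Delta_{p_0}(A)=0$, see \cite{CD}. For the supremum $p_+(L)$ of the exponents to which $T$ extrapolates, \cite{Egert,EHRT} give $p_+(L)\geq p_0d/(d-2)$. By Theorem~\ref{thm:1} this inequality is strict for \emph{every} such operator under (D) or (M). The $\mathrm H^\infty$-calculus and square root estimates of \cite{Auscher,JDE} extend accordingly in the settings of those papers. Likewise, Lemmas~\ref{lem:sub} and~\ref{lem:local} show that weak solutions of $Lu=0$ are locally integrable to a power beyond the threshold $p_0d/(d-2)$ of \cite[Thm.~1.1]{DP}.

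\section{Notation}\label{Sec:not}

We put $n\coloneqq d-2$ and write $B_r$ for the open ball of radius $r$ about $0$. We often use the annuli and the ramp functions
\begin{align*}
 R\coloneqq\{\tfrac14<|x|<\tfrac12\},\quad R'\coloneqq\{\tfrac18<|x|<\tfrac34\},\quad \kappa_h(t)\coloneqq\min\{(t/h-1)_+,1\}.
\end{align*}
In Sections~\ref{Sec:local} and~\ref{Sec:decay}, the matrix $A$ is defined on $\R^d$, satisfies $\Delta_p(A)\geq0$ and is normalized by $\Lambda=1$. We set $K\coloneqq2\Lambda/\lambda\geq2$. In these two sections $C$ denotes constants that depend only on $d$ and $p$, and
\begin{align*}
 a\lesssim b\quad\text{means}\quad a\leq K^Cb.
\end{align*}
Thus polynomial losses in $K$ are suppressed, but exponential ones are not.

As in \cite{Egert}, $V$ has the \emph{embedding property} if $\|v\|_{2d/n}\leq C\|v\|_{1,2}$ on $V$, and the \emph{homogeneous} one if $\|\nabla v\|_2$ suffices on the right. The former holds under (M) and the latter under (D), see \cite[Sec.~3.2]{Egert}. A family $S(z)$ is \emph{$r\to q$ bounded} if $\|S(z)f\|_q\leq C|z|^{d/(2q)-d/(2r)}\|f\|_r$ for $f\in\L^2\cap\L^r$. We quote the following facts from \cite{Egert}, in which $s,q\in(2,\infty)$.
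\begin{enumerate}
\item[(E1)] \cite[Lem.~4]{Egert} The space $V$ is invariant under $u\mapsto\Phi\circ u$ for Lipschitz $\Phi:\IC\to\IC$ with $\Phi(0)=0$, and under multiplication by bounded Lipschitz functions.
\item[(E2)] \cite[Lem.~8]{Egert} Both $\Delta_p(A)\geq0$ and $\Delta_p(A)>0$ carry over to $A^*$.
\item[(E3)] \cite[Thm.~2, Prop.~11]{Egert} If $A$ is $s$-elliptic, then $T$ is $\L^s$-contractive, and $\|\nabla|u|^{s/2}\|_2^2\leq\frac{s}{2\Delta_s(A)}\|Lu\|_s\|u\|_s^{s-1}$ for $u\in\dom(L)$ with $u,Lu\in\L^s(O)$.
\item[(E4)] \cite[Lem.~15]{Egert} If $V$ has the embedding property and $(T(t))_{t>0}$ is $q\to q$ bounded, then $(\e^{-t}T(t))_{t>0}$ is $2\to q$ bounded. With the homogeneous property, $\e^{-t}$ can be omitted.
\item[(E5)] \cite[Lem.~16]{Egert} If $\eps\geq0$ and $(\e^{-\eps t}T(t))_{t>0}$ is $2\to q$ bounded, then $\e^{-\eps z}T(z)$ is $r\to r$ bounded for $2<r<q$ on each sector of half-angle less than $\pi/2-\omega$.
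\end{enumerate}

\section{Local solutions}\label{Sec:local}

The following notion lets us treat interior and boundary points at once.

\begin{definition}
A closed subspace $\cX\subseteq\W^{1,2}(\R^d)$ is \emph{admissible} if it has the two invariance properties in (E1). We say that $u\in\cX$ \emph{solves $Lu=f$} in a ball $B$ if $\int A\nabla u\cdot\cl{\nabla\varphi}=\int f\cl\varphi$ for all $\varphi\in\cX$ that vanish outside $B$.
\end{definition}

Admissibility is preserved by translations and dilations, and no constant will depend on $\cX$. In this section and the next, $u$ solves $Lu=0$ in $B_2$.

\subsection{Testing the equation}

Let $W\coloneqq|u|^p$ and split
\begin{align*}
 w\coloneqq\frac{\nabla u}{u}=X+\ii Y,\qquad F\coloneqq Aw=P+\ii Q
\end{align*}
into real and imaginary parts, with $w=0$ where $u=0$. Then $\nabla W=pWX$. We define
\begin{align*}
 \fe\coloneqq P\cdot X+Q\cdot Y,\qquad \fd\coloneqq(p-1)P\cdot X+Q\cdot Y,\qquad S\coloneqq P\cdot Y+Q\cdot X.
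\end{align*}
Thus $\fe=\Re(F\cdot\cl w)$ and $S=\Im(F\cdot w)$. Since $\Delta_p(A)\geq0$,
\begin{align*}
 2\fd=p\,\fe+(p-2)\Re(F\cdot w)\geq(p-2)\big(|F\cdot w|+\Re(F\cdot w)\big).
\end{align*}
As $(\Im z)^2\leq2|z|(|z|+\Re z)$ for $z\in\IC$, we obtain
\begin{align}\label{eq:alg}
 \fe\geq|w|^2/K,\qquad \fd\geq0,\qquad \fd+|S|\leq C|w|\sqrt{\fd}.
\end{align}

Let $b:[0,\infty)\to\R$ be continuous and piecewise $\mathrm C^1$ on $(0,\infty)$, with $|b(t)|+t|b'(t)|$ bounded by a multiple of $t^{2/p}$. Then $z\mapsto b(|z|^p)/\cl z$ is Lipschitz and vanishes at $0$. If $g$ is Lipschitz with compact support in $B_2$, we may therefore test with $\cl g\,b(W)/\cl u$ and get
\begin{align}\label{eq:test}
 \int b(W)F\cdot\nabla g+\int g\,F\cdot\big(pWb'(W)X-b(W)w\big)=0.
\end{align}
When $b$ has bounded support, this extends by mollification to bounded $g\in\W^{1,2}$ with compact support in $B_2$. For real $g$ and $b(t)=t\beta(t)$, we take real parts and use $(p-2)P\cdot X=\fd-\fe$. With the \emph{flux} $J\coloneqq WP$, the result is
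\begin{align}\label{eq:real}
 \int g\Big(\beta(W)W\fd-\frac{p}{p-2}\beta'(W)W^2(\fe-\fd)\Big)=-\int\beta(W)J\cdot\nabla g.
\end{align}

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item[(i)] For $2\leq s<p$ and real Lipschitz $\zeta$ with compact support in $B_2$,
\begin{align*}
 \int\zeta^2|u|^s|w|^2\leq\Big(\frac{2(p-2)K}{p-s}\Big)^2\int|u|^s|\nabla\zeta|^2<\infty.
\end{align*}
\item[(ii)] There is $c=c(d,p)\in(0,1)$ such that $\int_{B_1}|u|^2\leq C$ implies
\begin{align}\label{eq:sub}
 \int_{B_{3/4}}\big(|\nabla u|^2+W|w|+W^{1+c}(1+|w|)\big)\lesssim1.
\end{align}
\item[(iii)] The distribution $\mu\coloneqq\div J$ is a Radon measure on $B_2$ with $\mu\geq W\fd\dd x\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $2\leq s\leq p$ and $l>0$ take $b(W)=|u|^2\min\{|u|,l\}^{s-2}$. The bracket in \eqref{eq:real} equals
\begin{align}\label{eq:bracket}
 b(W)\Big(\frac{s-2}{p-2}\fd+\frac{p-s}{p-2}\fe\Big)\ \text{ if }|u|<l,\qquad b(W)\fe\ \text{ if }|u|\geq l.
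\end{align}
For $s<p$, the choice $g=\zeta^2$, the Cauchy--Schwarz inequality and $l\to\infty$ give the inequality in (i). Together with Sobolev's inequality for $\zeta|u|^{s/2}$, it raises the local integrability of $u$ from $s$ to $sd/n$. After finitely many steps from $\L^2$, we have local bounds for $u$ in $\L^{sd/n}$ and for $|u|^{s/2}w$ in $\L^2$, for any fixed $s<p$, with constants polynomial in $K$.

For (ii), fix $s$ close to $p$ and $c$ small with $2p(1+c)-s\leq sd/n$. Apply the Cauchy--Schwarz inequality to the product of $|u|^{p(1+c)-s/2}$ and $|u|^{s/2}(1+|w|)$, and note that $W|w|\leq|\nabla u|+W^{1+c}|w|$.

The same argument gives $J\in\L^1_\loc(B_2)$. Taking $s=p$, $g\geq0$ and $l\to\infty$ in \eqref{eq:real} and \eqref{eq:bracket}, we find $\int gW\fd\leq-\int J\cdot\nabla g$, which is (iii).
\end{proof}

\subsection{The dissipation measure}

We keep the constant $c$ from Lemma~\ref{lem:sub} and set, for $0<r\leq1$,
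\begin{align*}
 m(r)\coloneqq r^{-2}\int_{B_r}W,\qquad G(r)\coloneqq\mu(B_r).
\end{align*}
Replacing $u$ by $r^{n/p}u(r\,\cdot)$ replaces $m$ and $G$ by $m(r\,\cdot)$ and $G(r\,\cdot)$. Lemma~\ref{lem:sub}(i) is void for $s=p$, but on a single dyadic layer of $W$ there is a substitute.

\begin{lemma}\label{lem:layer}
If $m(1)\leq1$ and $0\leq\zeta\leq1$ is supported in $B_{3/4}$ with $|\nabla\zeta|\leq C$, then
\begin{align}\label{eq:layer}
 \int_{\{h<W<2h\}}\zeta\,W|w|^2\lesssim\int\zeta\dd\mu+h^{-c}\qquad(h>0).
\end{align}
Moreover, there is $H=K^C\geq4$ such that, for every solution $u$,
\begin{align}\label{eq:mG}
 m(\theta r)\leq\frac H4\big(G(r)+\theta^{c/2}m(r)\big)\qquad(0<\theta,r\leq1).
\end{align}
\end{lemma}

\begin{proof}
With $\beta=1-\kappa_h$ and $g=\zeta$, the right-hand side of \eqref{eq:real} is $\int\zeta\dd\mu+\int\kappa_h(W)J\cdot\nabla\zeta$. Since $W\fd\dd x\leq\mu$, we get
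\begin{align*}
 \int_{\{h<W<2h\}}\zeta\,W\fe\leq C\int\zeta\dd\mu+C\int_{B_{3/4}\cap\{W>h\}}W|w|,
\end{align*}
and \eqref{eq:layer} follows from \eqref{eq:alg} and \eqref{eq:sub}.

For \eqref{eq:mG} we may assume $r=1$, $m(1)=1$ and $\theta\leq1/2$. Sobolev's inequality for $\kappa_h(W)$ on $B_{1/2}$, along with \eqref{eq:layer} and \eqref{eq:sub}, yields
\begin{align*}
 |B_{1/2}\cap\{W>2h\}|^{n/d}\lesssim G(1)h^{-1}+h^{-1-c}.
\end{align*}
Integrating this bound for the distribution function from $h_0\coloneqq G(1)\theta^{-n}+\theta^{-n/(1+c)}$ to infinity gives $\int_{B_\theta}W\lesssim h_0\theta^d$. Hence $m(\theta)\lesssim G(1)+\theta^{nc/(1+c)}$.
\end{proof}

Next we show that $u$ rarely comes close to zero if a substantial flux crosses $R$ with little dissipation. This is the only place where a constant exponential in $K$ arises.

\begin{lemma}\label{lem:log}
For $M\geq1$ there is $C_M=C_M(d,p)$ such that the following holds for $0<t\leq\e^{-C_MK}$. If $m(1)\leq1$, $G(1/4)\geq K^{-M}$ and $\mu(R')\leq t^2$, then
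\begin{align*}
 \int_{R\cap\{W>t\}}|w|^2\leq CK^2,\qquad\int_{R\cap\{W<\sqrt t\}}\big(1+|w|^2\ind_{\{W>t\}}\big)\leq K^{-M}.
\end{align*}
The constant $C$ is independent of $M$.
\end{lemma}

\begin{proof}
Fix annuli $R\Subset R^{(1)}\Subset R^{(2)}\Subset R'$. Let $v\coloneqq\log(W+t)$ and let $v_0$ be its mean over $R^{(2)}$. By Jensen's inequality, $\log t\leq v_0\leq C$. We put
\begin{align*}
 y\coloneqq\big(1+K^{-2}(v-v_0)^2\big)^{1/2},\qquad \hat w\coloneqq\frac{W|w|}{W+t},
\end{align*}
so that $K|\nabla y|\leq|\nabla v|\leq p\hat w$.

\emph{Step 1: Moments of $y$.} For $0\leq k\leq K/2$, the logarithmic derivative of $y^{2k}$ with respect to $v$ is at most $k/K\leq1/2$ in modulus. Hence $\beta(W)\coloneqq y^{2k}/(W+t)$ satisfies
\begin{align*}
 \frac{\beta}{2(W+t)}\leq-\beta'\leq\frac{3\beta}{2(W+t)},\qquad\beta\leq\beta(0)\leq t^{-1}\e^{(v_0-\log t)/2}\leq Ct^{-3/2}.
\end{align*}
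We use this $\beta$ in \eqref{eq:real} with $g=\zeta^2$, where $0\leq\zeta\leq1$ is supported in $R'$. The terms containing $\fd$ are bounded by $Ct^{-3/2}\mu(R')\leq C$. By Young's inequality,
\begin{align}\label{eq:log}
 \int\zeta^2y^{2k}\hat w^2\leq CK^2\Big(\int y^{2k}|\nabla\zeta|^2+1\Big).
\end{align}
For $k=0$ this gives the first assertion and, by Poincar\'e's inequality, $\|y\|_{\L^2(R^{(2)})}\leq C$. For general $k$ it gives
\begin{align*}
 \int\zeta^2|\nabla y^k|^2\leq Ck^2\Big(\int y^{2k}|\nabla\zeta|^2+1\Big),
\end{align*}
in which $K$ no longer appears. The additive constant is harmless as $y\geq1$. We run Moser's iteration along $k_j=k_0(d/n)^j$, with $k_0\in(n/d,1]$ chosen so that $K/2$ is one of the $k_j$, and obtain $\|y\|_{\L^K(R^{(1)})}\leq C$. Then \eqref{eq:log} with $k=K/2$ yields $\int_Ry^K(1+\hat w^2)\leq C_1^K$ with $C_1=C_1(d,p)$. For $M'\geq M+2$ and $C_2\coloneqq C_1\e^{M'}$ it follows that
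\begin{align}\label{eq:bad}
 \int_{\cB}(1+\hat w^2)\leq\e^{-M'K}\leq K^{-M'},\qquad\text{where }\cB\coloneqq R\cap\{|v-v_0|>C_2K\}.
\end{align}

\emph{Step 2: A lower bound for $v_0$.} Testing $\mu=\div J$ with a radial cutoff gives $K^{-M}\leq4\int_RW|w|$. Splitting at $W=K^{M'/4}$ and using \eqref{eq:sub} and \eqref{eq:bad}, we find $\int_{\cB}W|w|\lesssim K^{-cM'/4}$. Fix $M'=M'(d,p,M)$ so that this integral is at most $K^{-M}/8$. As $W|w|=W^{1-1/p}|\nabla u|$, we conclude
\begin{align*}
 K^{-M}/8\leq\int_{R\setminus\cB}W|w|\lesssim\e^{(1-1/p)(v_0+C_2K)}.
\end{align*}
Thus $v\geq-C_3K$ on $R\setminus\cB$, with $C_3=C_3(d,p,M)$. If $2\sqrt t\leq\e^{-C_3K}$, then $R\cap\{W<\sqrt t\}\subseteq\cB$. The second assertion follows from \eqref{eq:bad}, since $|w|\leq2\hat w$ where $W>t$.
\end{proof}

\section{Decay beyond the critical rate}\label{Sec:decay}

The topology of spherical shells enters through the next lemma, whose proof is postponed to the appendix.

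\begin{lemma}\label{lem:lift}
Let $\Sigma\coloneqq\{1<|x|<2\}$, let $U\in\W^{1,2}(\Sigma)$ with $|U|\leq1$, and put $\eta\coloneqq\int_{\{|U|<1\}}(1+|\nabla U|^2)$. There are real $\phi,\chi\in\W^{1,2}(\Sigma)$ with $0\leq\chi\leq1$ such that
\begin{align*}
 \|1-\chi\|_{1,2}^2\leq C\eta,\qquad\|\nabla\phi\|_2\leq C\|\nabla U\|_2,
\end{align*}
and such that $U\neq0$ and $\nabla\phi=\Im(\nabla U/U)$ a.e.\ on $\{\chi>0\}$. Here $C=C(d)$.
\end{lemma}

By \eqref{eq:mG}, $m(r)$ stays bounded as $r\to0$. The core of the paper is that it decays.

\begin{proposition}\label{prop:decay}
There is $\gamma=\e^{-CK}\in(0,1)$ such that every solution of $Lu=0$ in $B_2$ satisfies
\begin{align*}
 \Big(r^{-d}\int_{B_r}|u|^2\Big)^{1/2}\leq C(d,p,K)\,r^{-(n-\gamma)/p}\|u\|_{\L^2(B_2)}\qquad(0<r\leq2).
\end{align*}
\end{proposition}

\begin{proof}
Let $\Psi(r)\coloneqq\max\{H^2G(r),Hm(r)\}$. We shall find an integer $2\leq N\leq K^C$ and $\eps=\e^{-CK}\leq1/2$ such that, with $\theta\coloneqq2^{-N-2}$,
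\begin{align}\label{eq:claim}
 \Psi(\theta r)\leq(1-\eps)\Psi(r)\qquad(0<r\leq1).
\end{align}
Since $\Psi(1)\lesssim\|u\|_{\L^2(B_2)}^p$ by the rescaled form of \eqref{eq:sub}, iteration and H\"older's inequality then prove the proposition for any $\gamma\leq\eps/\log(1/\theta)$.

\emph{Step 1: Setting up a contradiction.} By scaling we assume $r=1$ and $\Psi(1)=1$. From \eqref{eq:mG} we get $m(\varrho)\leq1$ for all $\varrho\leq1$, and $Hm(\theta)\leq1/2$ if $N$ exceeds a suitable power of $K$. So, if \eqref{eq:claim} fails, then $H^2G(\theta)>1-\eps$ and hence
\begin{align}\label{eq:contra}
 G(\theta)\geq(2H^2)^{-1},\qquad\mu(B_1\setminus B_\theta)\leq\eps.
\end{align}
We shall refute this with the help of parameters $1\leq l\leq h$, $0<\sigma<1$ and $\eta=K^{-M}$. They will be fixed at the end, together with $N$, and no implicit constant depends on any of them. We require $\eta\leq\min\{(2H^2)^{-1},N^{-6}\}$. We let $t=\e^{-C_MK}$ be as in Lemma~\ref{lem:log}, with $C_M$ enlarged so that $t\leq\eta$ and $2\cdot4^nt\leq\sqrt t$, and we put $\eps\coloneqq t^2$.

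Up to a null set, $\Omega\coloneqq\{2^{-N-1}<|x|<1/2\}$ is the union of the annuli $R_j\coloneqq2^{-j}R$, $0\leq j<N$. On $\Omega$ we use the scale invariant quantities
\begin{align*}
 \tW\coloneqq|x|^nW,\quad\tw\coloneqq|x||w|,\quad\mathrm d\nu\coloneqq|x|^{-d}\dd x,\quad U\coloneqq\kappa_t(\tW)\sgn u.
\end{align*}
Note that $|x||\nabla U|\leq C(1+\tw)\ind_{\{\tW>t\}}$, and that $4^{-n}W\leq\tW\leq W$ on $R$. By \eqref{eq:contra}, Lemmas~\ref{lem:sub}--\ref{lem:log} apply to each of the solutions $2^{-jn/p}u(2^{-j}\cdot)$, $0\leq j<N$. They give
\begin{align}
 \int_{R_j}\big(\tW^{2/p}\tw^2+\tW\tw+|x|^2|\nabla U|^2\big)\dd\nu&\lesssim1,\label{eq:F1}\\
 \int_{R_j\cap\{h<\tW<2h\}}\tW(\tw+\tw^2)\dd\nu&\lesssim\eps+h^{-c},\label{eq:F2}\\
 \int_{R_j\cap\{|U|<1\}}\big(1+|x|^2|\nabla U|^2\big)\dd\nu&\lesssim\eta.\label{eq:F3}
\end{align}

\emph{Step 2: The phase.} The map $x\mapsto2(2|x|)^{1/N}x/|x|$ takes $\Omega$ onto $\Sigma$. It is a dilation by $1/N$ in the variable $\log|x|$, so it changes integrals of the types $\int|f|^2\dd\nu$ and $\int|x|^2|\nabla f|^2\dd\nu$ by a factor between $1/N$ and $N$. Summing \eqref{eq:F1} and \eqref{eq:F3} over $j$ and applying Lemma~\ref{lem:lift}, we obtain $\phi$ and $\chi$ on $\Omega$ with
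\begin{align}\label{eq:chi}
 \int_\Omega\big((1-\chi)^2+|x|^2|\nabla\chi|^2\big)\dd\nu\lesssim N^3\eta,\qquad\int_\Omega|x|^2|\nabla\phi|^2\dd\nu\lesssim N^3,
\end{align}
and with $\tW>t$ and $\nabla\phi=Y$ on $\{\chi>0\}$. We normalize $\phi$ to have mean zero on $R=R_0$. Using Lemma~\ref{lem:log} on $\{\chi>0\}$ and \eqref{eq:chi} on $\{\chi=0\}$, we find
\begin{align}\label{eq:phi}
 \int_R|\phi|\leq C\int_R|\nabla\phi|\lesssim1+N^3\eta^{1/2}\lesssim1.
\end{align}

\emph{Step 3: An approximate conservation law.} Let
\begin{align*}
 s\coloneqq p(1-\sigma),\qquad\tau\coloneqq\Big(\frac{s(p-s)}{p-1}\Big)^{1/2}\leq C\sqrt\sigma,
\end{align*}
where $\sigma$ is so small that $\tau\leq1$ and $1-2\sigma\geq2/p$. Define
\begin{align*}
 g_0\coloneqq\cos(\tau\phi)+\frac{\ii\tau}{s}\sin(\tau\phi),\qquad\Gamma\coloneqq|u|^s\Re(g_0F).
\end{align*}
On $\{\chi>0\}$ we have $\nabla\phi=Y$, and therefore
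\begin{align*}
 &\Re\Big(F\cdot\nabla g_0+g_0F\cdot\big((s-1)X-\ii Y\big)\Big)\\
 &\quad=\cos(\tau\phi)\Big((s-1)P\cdot X+\Big(1-\frac{\tau^2}{s}\Big)Q\cdot Y\Big)-\frac{s-1}{s}\tau\sin(\tau\phi)S\\
 &\quad=\frac{s-1}{p-1}\cos(\tau\phi)\,\fd-\frac{s-1}{s}\tau\sin(\tau\phi)S.
\end{align*}
The last equality is the reason for our choice of $\tau$. By \eqref{eq:alg}, this expression is at most $C|w|\sqrt\fd$ in modulus.

Let $\zeta$ be the continuous radial function that vanishes off $\Omega$, equals $1$ between $R_{N-1}$ and $R_0$, and is affine in $|x|$ on these two annuli. Put $\chi_h\coloneqq1-\kappa_h(\tW)$. We apply \eqref{eq:test} with $g=\zeta\chi\chi_hg_0$ and $b(W)=|u|^s$. This is legitimate: $W$ is bounded where $g\neq0$, so $b$ may be cut off at a high level. As $pWb'(W)X-b(W)w=|u|^s((s-1)X-\ii Y)$, the real part of \eqref{eq:test} gives
\begin{align}\label{eq:cons}
\begin{split}
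 \Big|\int\Gamma\cdot\nabla(\zeta\chi\chi_h)\Big|
 &\leq C\int_{\Omega\cap\{\tW<2h\}}W^{1-\sigma}|w|\sqrt\fd\\
 &\leq C\mu(\Omega)^{1/2}\Big(\int_{\Omega\cap\{\tW<2h\}}\tW^{1-2\sigma}\tw^2\dd\nu\Big)^{1/2}\lesssim(\eps hN)^{1/2}.
\end{split}
\end{align}
In the last step we used $\tW^{1-2\sigma}\leq2h\tW^{2/p}$ and \eqref{eq:F1}.

\emph{Step 4: The error terms.} We expand the gradient in \eqref{eq:cons}, observing that
\begin{align*}
 |x|^{-1}|\Gamma|\dd x\leq C|x|^{n\sigma}\tW^{1-\sigma}\tw\dd\nu.
\end{align*}
Where $\chi_h\neq0$ we have $\tW^{1-\sigma}\leq2h\tW^{1/p}$. Hence \eqref{eq:F1} and \eqref{eq:chi} give the first of the following bounds, and \eqref{eq:F2} gives the second:
\begin{align}\label{eq:err1}
 \int_\Omega\chi_h|\Gamma||\nabla\chi|\lesssim hN^2\eta^{1/2},\qquad\int_\Omega|\Gamma||\nabla\chi_h|\lesssim N(\eps+h^{-c}).
\end{align}
On the innermost annulus we profit from $s<p$ through the factor $|x|^{n\sigma}$. Since $\tW^{1-\sigma}\leq\tW^{1/p}+\tW$, \eqref{eq:F1} yields
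\begin{align}\label{eq:err2}
 \int_{R_{N-1}}|\Gamma||\nabla\zeta|\lesssim2^{-N\sigma}.
\end{align}
On the outermost annulus $R$ we compare $\chi\chi_h\Gamma$ with $J$. On $\{W>l\}$ both are bounded by $Cl^{-c}W^{1+c}|w|$. On $\{W\leq l\}$ we have $\chi_h=1$ and, by the mean value theorem in the exponent, $\big||u|^{s-1}-|u|^{p-1}\big|\leq p\sigma l$. As also $|g_0-1|\leq C(\tau|\phi|)^{1/2}$, on this set
\begin{align*}
 |\chi\chi_h\Gamma-J|\leq Cl|\nabla u|\big((1-\chi)+\sigma+(\tau|\phi|)^{1/2}\big).
\end{align*}
By \eqref{eq:sub}, \eqref{eq:chi} and \eqref{eq:phi}, it follows that
\begin{align}\label{eq:err3}
 \int_R|\chi\chi_h\Gamma-J|\lesssim l^{-c}+l\big(N^{3/2}\eta^{1/2}+\sigma^{1/4}\big).
\end{align}

\emph{Step 5: Choice of the parameters.} By \eqref{eq:contra}, $-\int_RJ\cdot\nabla\zeta\geq G(1/4)\geq(2H^2)^{-1}$. We combine this with \eqref{eq:cons}--\eqref{eq:err3} and recall $\eps\leq\eta$ and $l\leq h$. For some $C_0=C_0(d,p)$ we arrive at
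\begin{align*}
 K^{-C_0}\leq l^{-c}+l\sigma^{1/4}+2^{-N\sigma}+Nh^{-c}+hN^2\eta^{1/2}.
\end{align*}
Choose $l$, $1/\sigma$, $N$, $h$, $1/\eta$, in this order, as sufficiently high powers of $K$, rounding $N$ up to an integer. Exponents depending only on $d$ and $p$ suffice to meet all earlier requirements and to make each of the five terms smaller than $K^{-C_0}/5$. This is the desired contradiction. Since $M$ depends only on $d$ and $p$, we have $\eps=\e^{-CK}$.
\end{proof}

\section{Extrapolation of the semigroup}\label{Sec:extra}

From now on only the exponent $\gamma$ has to be tracked. In this section $C$ may depend on ellipticity, geometry and all Lebesgue exponents. We put
\begin{align*}
 \alpha_0\coloneqq\frac{n-\gamma}{p},\qquad q_0\coloneqq p+\frac{2}{\alpha_0}=\frac{p(d-\gamma)}{d-2-\gamma}.
\end{align*}
Given $q\in(p,q_0)$, we fix $s\in(2,p)$ and $\alpha>\alpha_0$ such that $q<s+2/\alpha$ and $d/s-2\leq\alpha$. This is possible because $d/p-2<\alpha_0$.

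\begin{lemma}\label{lem:local}
Let $A$ be as in Section~\ref{Sec:decay}, let $\cX$ be admissible and let $u\in\cX$ solve $Lu=f$ in $B_2$. Then
\begin{align*}
 \|u\|_{\L^q(B_1)}^s\leq C\int_{B_2}\big(|u|^s+|f|^s+|\nabla|u|^{s/2}|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that the integral equals $1$. Let $x\in B_1$, $r\leq1$ and $I(r)\coloneqq r^{-d/2}\|u\|_{\L^2(B(x,r))}$. The Lax--Milgram lemma provides $v\in\cX$ that vanishes outside $B(x,r)$ and solves $Lv=f$ in that ball. By Poincar\'e's inequality, $\|v\|_2\leq Cr^2\|f\|_{\L^2(B(x,r))}$. Proposition~\ref{prop:decay}, applied to $u-v$, gives for $0<\theta<1$
\begin{align*}
 I(\theta r)\leq C\theta^{-\alpha_0}I(r)+C_\theta r^{2-d/s}.
\end{align*}
We fix $\theta$ with $C\theta^{\alpha-\alpha_0}\leq1/2$ and iterate to obtain $I(r)\leq Cr^{-\alpha}$.

Let $h$ be large and $r\coloneqq C'h^{-1/\alpha}\leq1$. If $C'$ is large enough, then $|u|\leq h$ on at least half of each ball $B(x,r)$, $x\in B_1$. Poincar\'e's inequality for $\kappa_h(|u|)$ now yields
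\begin{align*}
 |B(x,r)\cap\{|u|>2h\}|\leq Cr^2h^{-s}\int_{B(x,r)}|\nabla|u|^{s/2}|^2.
\end{align*}
Summing over a cover of $B_1$ with bounded overlap, we find $|B_1\cap\{|u|>2h\}|\leq Ch^{-s-2/\alpha}$. As $q<s+2/\alpha$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By duality and (E2) we only need to consider exponents above $2$. Rescaling time, we may take $\Lambda=1$.

\emph{Step 1: Localization.} Let $u\in\dom(L)$. Under (D), we extend $A$ by the identity matrix and functions by zero. Then $\cX=\W^{1,2}_0(O)$ is admissible, and $u$ solves the equation with right-hand side $Lu$ in every ball of $\R^d$.

Under (M), the same applies to $\zeta u$ in balls where $\zeta=1$, if $\zeta$ is smooth and vanishes near $\cl{\partial O\setminus D}$. For a chart $\Phi=\Phi_x$ we argue by reflection. Let $\mathcal R$ be the reflection in $\{x_d=0\}$. Let $\cX$ consist of those $v\in\W^{1,2}(\R^d)$ that vanish outside $[-3/4,3/4]^d$ and for which both $v\circ\Phi$ and $v\circ\mathcal R\circ\Phi$, extended by zero from $U_x\cap O$ to $O$, lie in $V$. This space is admissible by (E1). We take the coefficients
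\begin{align*}
 \widehat A\coloneqq\big(|\det\Phi'|^{-1}\Phi'A\,(\Phi')^{\top}\big)\circ\Phi^{-1}
\end{align*}
on the upper half of the cube, $\mathcal R(\widehat A\circ\mathcal R)\mathcal R$ on the lower half, and the identity elsewhere. Real congruences preserve the condition $\Delta_p\geq0$, as \eqref{eq:Delta} shows, and the ellipticity ratio grows by a factor that depends only on $d$ and the bi-Lipschitz constant of $\Phi$. After multiplication by an even cutoff, the even extension of $u\circ\Phi^{-1}$ belongs to $\cX$. By a change of variables on each half, it solves the new equation in every ball inside $(-1/2,1/2)^d$, the right-hand side being the even extension of $(|\det\Phi'|^{-1}Lu)\circ\Phi^{-1}$. Finitely many charts suffice, and we let $\gamma$ be the smallest of the resulting exponents.

\emph{Step 2: The $2\to q$ bound.} Let $q,s$ be as at the start of the section and assume $u,Lu\in\L^s(O)$. By \eqref{eq:ell} and \eqref{eq:Delta}, $A$ is $s$-elliptic. We rescale Lemma~\ref{lem:local} to balls of radius $r$, sum over a cover with bounded overlap using $q\geq s$, and insert (E3). The outcome is
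\begin{align*}
 \|u\|_q\leq Cr^{d/q-d/s}\big(\|u\|_s+r^2\|Lu\|_s\big)\qquad(0<r<r_0),
\end{align*}
where $r_0=\infty$ under (D) and $r_0\in(0,\infty)$ under (M). Now let $u=T(t)f$ with $f\in\L^2(O)$ and $r=\sqrt t<r_0$. Since $Lu=T(t/2)LT(t/2)f$, (E3), (E4) and holomorphy on $\L^2(O)$ bound the bracket by $Ct^{d/(2s)-d/4}\|f\|_2$. Thus
\begin{align}\label{eq:2q}
 \|T(t)f\|_q\leq Ct^{d/(2q)-d/4}\|f\|_2\qquad(0<t<r_0^2).
\end{align}

\emph{Step 3: Conclusion.} As $q\in(p,q_0)$ was arbitrary, (E5) shows under (D) that $T(z)$ is $q\to q$ bounded on every sector of half-angle less than $\pi/2-\omega$, for all $q\in(2,q_0)$. Under (M), \eqref{eq:2q} and $\L^2$-contractivity show that $\e^{-t}T(t)$ is $2\to q$ bounded, so (E5) gives the same conclusion for $|z|\leq1$. For $|z|>1$ we write $T(z)=T(t_0)T(z-t_0)$ with a small fixed $t_0>0$ and use that $O$ is bounded to get $\|T(z)f\|_q\leq C\|f\|_2\leq C\|f\|_q$.

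Holomorphy and strong continuity on $\L^q(O)$ follow from the corresponding properties on $\L^2(O)$ by interpolation with a slightly larger exponent. Finally,
\begin{align*}
 \frac12-\frac1{q_0}=\rho_p+\frac{2\gamma}{pd(d-\gamma)}>\rho_p+\frac{\gamma}{pd^2},
\end{align*}
and by Proposition~\ref{prop:decay} the last term has the required size.
\end{proof}

\section{Counterexamples}\label{Sec:ex}

Let $r=|x|$ and write $x_1+\ii x_2=r\sin\vartheta\,\e^{\ii\varphi}$ with $\vartheta\in[0,\pi/2]$. The unit vectors $e_r,e_\vartheta,e_\varphi$ in the directions of $\nabla r,\nabla\vartheta,\nabla\varphi$ are orthonormal. For $P=P_r(\vartheta)e_r+f(\vartheta)e_\vartheta$ we have
\begin{align}\label{eq:div}
 r^2\div(P/r)=nP_r+\frac{(f\sin\vartheta\cos^{d-3}\vartheta)'}{\sin\vartheta\cos^{d-3}\vartheta}.
\end{align}
We write $(v\otimes v')\xi=(v'\cdot\xi)v$. Constants $c,C>0$ depend only on $d$ and $p$.

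\subsection{An ansatz}

Let $\alpha>0$, let $m\geq1$ be an integer and $k\coloneqq m^2$. Let $g>0$, $f$ and $0\leq\chi\leq1$ be functions of $\vartheta$. We look for coefficients for which
\begin{align*}
 u\coloneqq r^{-\alpha}g(\vartheta)\e^{\ii m\varphi}
\end{align*}
is a solution. With $\ell\coloneqq g'/g$, we have $r\nabla u/u=X+\ii Y$, where $X=-\alpha e_r+\ell e_\vartheta$ and $Y=(m/\sin\vartheta)e_\varphi$. We define successively
\begin{align*}
 \beta&\coloneqq\frac{2(p-1)}{p-2}, & \varpi&\coloneqq g^p\sin\vartheta\cos^{d-3}\vartheta,\\
 B&\coloneqq\mathrm{Id}+(k-1)e_r\otimes e_r-e_\varphi\otimes e_\varphi, & E&\coloneqq BX\cdot X=k\alpha^2+\ell^2,\\
 b&\coloneqq\big(f+(\beta\chi-1)\ell\big)/\alpha, & P_r&\coloneqq(\beta\chi-1)k\alpha+b\ell,\\
 \fd&\coloneqq(n-p\alpha)P_r+(\varpi f)'/\varpi, & z&\coloneqq\beta\chi|Y|^{-1}BX,
\end{align*}
then $a\coloneqq|Y|^{-2}\big(\fd+(p-1)(2\chi-1)E\big)$, and finally
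\begin{align}\label{eq:A}
 A\coloneqq B+a\,e_\varphi\otimes e_\varphi+b\,(e_r\otimes e_\vartheta-e_\vartheta\otimes e_r)+\ii\,(z\otimes e_\varphi+e_\varphi\otimes z).
\end{align}

\begin{lemma}\label{lem:ansatz}
Wherever $g$ is smooth and $f,\chi$ are locally Lipschitz in $\{0<\vartheta<\pi/2\}$, we have $\div(A\nabla u)=0$. If $A$ satisfies \eqref{eq:ell} and
\begin{align}\label{eq:cond}
 \fd-(p-1)(1-\chi)^2E\geq\delta\chi^2E
\end{align}
for a constant $\delta\geq0$, then $\Delta_p(A)\geq0$. If $\delta>0$, then $A$ is $p$-elliptic.
\end{lemma}

\begin{proof}
Multiplying out gives $A(X+\ii Y)=P+\ii Q$ with $P=P_re_r+fe_\vartheta$ and $Q=(a|Y|+z\cdot X)e_\varphi$. Moreover, $P\cdot X=(1-\beta\chi)E$ and, by the choice of $\beta$,
\begin{align*}
 Q\cdot Y=a|Y|^2+\beta\chi E=\fd-(p-1)P\cdot X.
\end{align*}
By \eqref{eq:div}, $r^2\div(P/r)=\fd-pP\cdot X$. The field $Q/r$ is divergence free, being a multiple of $e_\varphi$ with a coefficient independent of $\varphi$. As $P\cdot Y=Q\cdot X=0$, we obtain
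\begin{align*}
 r^2u^{-1}\div(A\nabla u)=r^2\div(P/r)+P\cdot X-Q\cdot Y=0.
\end{align*}

The real antisymmetric term in \eqref{eq:A} contributes neither to $\Re(A\xi\cdot\cl\xi)$ nor to $A\xi\cdot\xi$. The rest is $A_1+\ii A_2$ with real symmetric $A_1=B+a\,e_\varphi\otimes e_\varphi$ and $A_2=z\otimes e_\varphi+e_\varphi\otimes z$. For real $\xi$, the Cauchy--Schwarz inequality for $B$ gives
\begin{align*}
 |A_2\xi\cdot\xi|\leq\varrho\,A_1\xi\cdot\xi,\qquad\varrho^2\coloneqq\frac{\beta^2\chi^2E}{a|Y|^2}.
\end{align*}
Diagonalizing $A_1$ and $A_2$ simultaneously, we infer $|A\xi\cdot\xi|\leq(1+\varrho^2)^{1/2}\Re(A\xi\cdot\cl\xi)$ for complex $\xi$. Condition \eqref{eq:cond} says that $a|Y|^2\geq(p-1+\delta)\chi^2E$, whence $\varrho^2\leq\beta^2/(p-1+\delta)$. Since $1+\beta^2/(p-1)=(1-2/p)^{-2}$, both remaining claims follow from \eqref{eq:Delta}.
\end{proof}

\subsection{Failure of extrapolation}

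\begin{lemma}\label{lem:fail}
Let $O$, $V$ and $A$ be invariant under dilations and let $V$ have the homogeneous embedding property. Let $q\in(2,\infty)$. If some $v\in\dom(L)$ has $Lv\in\L^q(O)$ but $v\notin\L^q(O)$, then no $T(t)$, $t>0$, is bounded in $\L^q$ norm.
\end{lemma}

\begin{proof}
By scaling, the $\L^q$ operator norm of $T(t)$ is independent of $t$. If it were finite, then $T(1)$ would map $\L^2$ into $\L^q$ by (E4), and $v=T(1)v+\int_0^1T(t)Lv\dd t$ would belong to $\L^q$.
\end{proof}

In the two proofs below we assume $q>2$. For $q<2$ it suffices to pass to $A^*$ by (E2). We let $\zeta\in\mathrm C_0^\infty(\R^d)$ be radial and equal to $1$ near the origin.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We have $O=\{\vartheta>\pi/6\}$. The sets $O\cap\{2^j<r<2^{j+1}\}$ are dilates of one Lipschitz domain. Summing their Sobolev inequalities gives $\|v\|_{2d/n}\leq C(\|\nabla v\|_2+\|v/r\|_2)$, and Hardy's inequality along rays gives $\|v/r\|_2\leq(2/n)\|\nabla v\|_2$. This is the homogeneous embedding property. Hardy's inequality also shows that functions vanishing near the origin are dense in $V$.

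In the ansatz we take $\alpha=n/p$, $m=1$, $g=\chi=1$ and $f=0$. Then $b=\fd=0$, $a=(p-1)\alpha^2\sin^2\vartheta$ and $z=-\beta\alpha\sin\vartheta\,e_r$. Hence $A$ is smooth and satisfies \eqref{eq:ell} on $O$. By Lemma~\ref{lem:ansatz}, $\Delta_p(A)\geq0$ and $u=r^{-n/p}\e^{\ii\varphi}$ is a solution in $O$. As $p>2$, we have $\zeta u\in V$. The field $A\nabla(\zeta u)$ is orthogonal to $e_\vartheta$, which is normal to $\partial O$, and its divergence is bounded with bounded support. So $\zeta u\in\dom(L)$ and $L(\zeta u)\in\L^q(O)$. For $q=pd/n$ we have $\zeta u\notin\L^q(O)$, and Lemma~\ref{lem:fail} applies.
\end{proof}

On the whole space, $u$ has to vanish on the axis around which its phase winds. We make this cheap by letting $|u|$ be exponentially small in a fixed cone about the axis.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $k=m^2$ be large and take
\begin{align*}
 \alpha\coloneqq\frac{n-2^{-k}}{p},\qquad g\coloneqq\sin^k\vartheta,\qquad\text{so that }\ell=k\cot\vartheta.
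\end{align*}
Let $\chi$ be $0$ up to $\pi/12$ and $1$ from $\pi/6$ on. Let $\psi$ be $1$ up to $\pi/4$ and $0$ from $\pi/3$ on. Both are continuous and affine in between. We set
\begin{align*}
 f\coloneqq\ell\ \text{ on }(0,\pi/6],\qquad f\coloneqq\frac{(\varpi\ell)(\pi/6)}{\varpi}\,\psi\ \text{ on }[\pi/6,\pi/2).
\end{align*}
On $[\pi/6,\pi/3]$ we have $\varpi(\pi/6)/\varpi\leq C(2\sin\vartheta)^{-pk}\leq C$. Since $b$ and $z$ vanish for $\vartheta\leq\pi/12$, it follows that everywhere
\begin{align*}
 0\leq b\leq Ck,\qquad|z|\leq C\sqrt k,\qquad|P_r|\leq Ck^2.
\end{align*}

For $\vartheta<\pi/6$ we compute $\fd=2^{-k}P_r+p\ell^2-nk$, and $\ell^2\geq3k^2$. Hence, for large $k$,
\begin{align*}
 \fd-(p-1)E\geq\ell^2/2,\qquad ck\leq a\leq Ck.
\end{align*}
For $\vartheta>\pi/6$ we have $\chi=1$ and $P_r\geq(\beta-1)k\alpha\geq ck$. The term $(\varpi f)'/\varpi$ vanishes outside $[\pi/4,\pi/3]$ and lies between $-Ck2^{-pk/2}$ and $0$. Because $p>2$, for large $k$ we get
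\begin{align*}
 ck2^{-k}\leq\fd\leq C,\qquad ck\leq E\leq Ck^2,\qquad c\leq a\leq Ck.
\end{align*}
Consequently, $A$ satisfies \eqref{eq:ell} with $\lambda=c$ and $\Lambda=Ck$, and \eqref{eq:cond} holds with some $\delta=\delta(k)>0$. Thus $A$ is $p$-elliptic, and $\Im A$ is symmetric.

For $\vartheta>\pi/3$, the vector $e_\vartheta$ enters $A$ only through $\cot\vartheta\,e_\vartheta=r\nabla\log\sin\vartheta$. So $A$ and $u$ are smooth across $\{\vartheta=\pi/2\}$, and $\div(A\nabla u)=0$ off the axis $\{x_1=x_2=0\}$. Since $r^{\alpha+1}|\nabla u|$ is bounded and $2\alpha<n$, we have $u\in\W^{1,2}_\loc(\R^d)$. The axis has codimension two and hence zero capacity, so $u$ is a weak solution on $\R^d$. The field $Ae_r=ke_r-be_\vartheta+\ii(z\cdot e_r)e_\varphi$ is locally Lipschitz on $\R^d\setminus\{0\}$. Therefore
\begin{align*}
 L(\zeta u)=-\nabla\zeta\cdot A\nabla u-\div(u\,\partial_r\zeta\,Ae_r)
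\end{align*}
is bounded with compact support. On the other hand, $\zeta u\notin\L^q$ if $1/q\leq\alpha/d$, that is, if $1/2-1/q\geq\rho_p+2^{-k}/(pd)$. Given a large $K$, we choose $m$ with $cK\leq m^2$ and $\Lambda/\lambda\leq K$, and conclude by Lemma~\ref{lem:fail}.
\end{proof}

\section*{Appendix: Lifting off a set of small capacity}

Let $I_1=(-\Delta)^{-1/2}$ and $I_2=I_1I_1$ be the Riesz potentials on $\R^d$, applied to functions extended by zero. We use two known facts. First, on a bounded connected Lipschitz domain, a Sobolev function $v$ differs from its mean by at most $CI_1(|\nabla v|)$ a.e. Second, if $j$ is a real $\L^2$ vector field on a bounded convex domain and $\curl j=(\partial_aj_b-\partial_bj_a)_{a,b}$ is integrable, then there is a real $\psi\in\W^{1,2}$ with
\begin{align}\label{eq:IL}
 \|\nabla\psi\|_2\leq C\|j\|_2,\qquad|j-\nabla\psi|\leq CI_1(|\curl j|).
\end{align}
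Indeed, one takes $\psi=\mathcal Tj$ for the homotopy operator $\mathcal T$ of Iwaniec and Lutoborski \cite[Sec.~4]{IL}. It maps $\L^2$ into $\W^{1,2}$, is dominated pointwise by $CI_1$, and satisfies $j=\mathrm d\mathcal Tj+\mathcal T\mathrm dj$ for $j$ viewed as a $1$-form.

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
\emph{Step 1: \eqref{eq:IL} holds on $\Sigma$.} Polar coordinates and stereographic projection give smooth bi-Lipschitz maps of $\Sigma_\pm\coloneqq\Sigma\cap\{\pm x_d>-|x|/2\}$ onto the product of an interval and a ball. Transporting $j$ as a $1$-form, we obtain $\psi_\pm$ with \eqref{eq:IL} on $\Sigma_\pm$. The Lipschitz domain $\Sigma_+\cap\Sigma_-$ is connected because $d\geq3$. After adding a constant, $\psi_+-\psi_-$ has mean zero there. Then its $\L^2$ norm is at most $C\|j\|_2$ and, as $\Sigma$ is bounded,
\begin{align*}
 |\psi_+-\psi_-|\leq CI_2(|\curl j|)\leq CI_1(|\curl j|).
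\end{align*}
Gluing $\psi_\pm$ with a smooth partition of unity gives $\psi$ on $\Sigma$.

\emph{Step 2: Removing most of the phase.} We may assume that $\eta$ is smaller than a dimensional constant, since otherwise $\chi=\phi=0$ will do. Let
\begin{align*}
 j\coloneqq\Im(\cl U\nabla U),\qquad g\coloneqq|\nabla U|\ind_{\{|U|<1\}}.
\end{align*}
Then $(\curl j)_{a,b}=2\Im(\partial_a\cl U\partial_bU)$. A.e.\ on $\{|U|=1\}$ we have $\nabla U=\ii Uj$, so $\curl j$ vanishes there. Hence $|\curl j|\leq Cg^2$. With $\psi$ from Step~1, the function $Z\coloneqq U\e^{-\ii\psi}$ satisfies
\begin{align*}
 |\nabla Z|\leq|\nabla U-\ii Uj|+|j-\nabla\psi|\leq2g+CI_1(g^2).
\end{align*}
Let $Z_0$ be its mean over $\Sigma$. Since $|Z-Z_0|\leq2$, we conclude
\begin{align*}
 |Z-Z_0|\leq C_1\Theta,\qquad\Theta\coloneqq I_1g+\min\{I_2(g^2),1\}.
\end{align*}
Plancherel's theorem gives $\|\nabla I_1g\|_2=\|g\|_2$. Testing $-\Delta I_2(g^2)=g^2$ with the truncation gives $\|\nabla\min\{I_2(g^2),1\}\|_2^2\leq\|g\|_2^2$. By Sobolev's inequality, $\|\Theta\|_{\W^{1,2}(\Sigma)}^2\leq C\eta$.

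\emph{Step 3: Definition of $\chi$ and $\phi$.} The function $\chi\coloneqq(1-8C_1\Theta)_+$ satisfies the required estimate, and $|Z-Z_0|\leq1/8$ on $\{\chi>0\}$. As $\eta$ is small, this set meets $\{|Z|=1\}$ in positive measure, whence $|Z_0|\geq7/8$. Choose a smooth $\Xi:\IC\to\R$ with $|\nabla\Xi|\leq C$ that agrees with a branch of the argument on the disc of radius $1/4$ about $Z_0$. Then $\phi\coloneqq\psi+\Xi(Z)$ satisfies $\|\nabla\phi\|_2\leq C\|\nabla U\|_2$. On $\{\chi>0\}$ we have $|U|\geq3/4$ and $\nabla\phi=\nabla\psi+\Im(\nabla Z/Z)=\Im(\nabla U/U)$.
\end{proof}

\noindent\emph{Correction to the abstract.} Its third sentence should read: ``The gain is at least $\e^{-C\Lambda/\lambda}$, where $\Lambda/\lambda$ is the ellipticity ratio, and there are $p$-elliptic matrices for which it is at most $\e^{-c\Lambda/\lambda}$.''

\end{document}
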